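# When is coarse-to-fine testing optimal?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanchard and Geman (2005) asked when coarse-to-fine (CTF) search is the cheapest way to use a hierarchy of tests. For tests of adjustable power, they proved optimality for one cost function and left the general case open. We prove that CTF is optimal for every convex cost function if and only if the hierarchy is balanced and cost is linear in scope. This covers the setting of their simulations. We also prove a converse to their switching criterion, classify a family of cost functions containing theirs, and show that CTF can lose an unbounded factor. For fixed powers, we strictly weaken their sufficient condition and show that deciding optimality exactly is #P-hard.

## 1. The model and previous results

We use the model of Blanchard and Geman [1]. A *hierarchy* on a finite set $\mathcal Y$ of patterns is a family of nonempty subsets, called *attributes*. It contains $\mathcal Y$ and all singletons, and any two attributes are nested or disjoint. It is therefore a tree with root $\mathcal Y$. It is *balanced* if all leaves have the same depth, and *regular* if attributes on the same level have the same number of children.

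A test of attribute $A$ with *power* $\beta$ returns 0 with probability $\beta$, which rules out every pattern in $A$. Otherwise it returns 1. Tests of distinct attributes are independent.

A *strategy* chooses tests adaptively and tests each attribute at most once. It pays for its tests, and on stopping it pays $c^*>0$ for each surviving pattern. We write OPT for the least expected cost. A strategy is *coarse-to-fine* (CTF) if it tests an attribute exactly when all its ancestors have been tested and have returned 1.

### Variable powers

Here the strategy also chooses the power $\beta\in[0,1]$ of each test. The test costs $\Gamma(|A|)\Psi(\beta)$, and $c^*=1$. The two functions satisfy:

- The *complexity function* $\Gamma$ is nondecreasing and subadditive, with $\Gamma(1)=1$. In particular, $\Gamma(k)\le k$.
- The *power function* $\Psi$ is continuous, convex and strictly increasing, with $\Psi(0)=0$ and $\Psi(1)=1$.

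"CTF is optimal" means that CTF with the best choice of powers costs OPT.

Theorem 6 of [1] proves this for the single *harmonic* function $\Psi(\beta)=2-2\sqrt{1-\beta}-\beta$. Its proof uses a sufficient condition called the switching property, recalled in Section 3. From simulations on regular binary hierarchies with $\Gamma(k)=k$, the authors conjectured that optimality holds much more widely. They also asked what is special about the harmonic function [1, §§6.5, 9.2].

### Fixed powers

Here each attribute has one test, with cost $c(A)>0$ and power $\beta(A)\in(0,1]$. Put $r(A)=c(A)/\beta(A)$, and define
$$R_0(\{y\})=c^*,\qquad R_0(A)=\sum_{B\text{ child of }A}\min\{r(B),R_0(B)\}.$$
Theorem 3 of [1] says that some optimal strategy starts at the root if $r(\mathcal Y)\le R_0(\mathcal Y)$. Its Corollary 1 says that CTF is optimal if $r(A)\le R_0(A)$ for all $A$.

### Later work

The ratio $c/\beta$ has been used to design hierarchies [2], and top-down searches have been optimized by dynamic programming [3]. The fixed-power problem is a special case of shared filter evaluation, for which approximation algorithms with logarithmic or depth-dependent factors are known [4, 5]. To my knowledge, the theorems above remain the best results on exact optimality of CTF in this model.

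## 2. New results

The first three theorems concern variable powers.

**Theorem 1.** Fix a hierarchy and a complexity function $\Gamma$. Then CTF is optimal for every power function $\Psi$ if and only if the hierarchy is balanced and $\Gamma(|A|)=|A|$ for every attribute $A$.

The "if" direction proves the conjecture of [1] in the setting simulated there, for all depths and all $\Psi$. Linear complexity is described in [1] as the case least favorable to CTF. It turns out to be the only case in which optimality holds for every $\Psi$.

**Theorem 2.**

(a) Suppose $\Psi'(0)=0$. Then CTF is optimal for all hierarchies and all $\Gamma$ if and only if $\Psi$ has the switching property.

(b) Even with $\Gamma(k)=k$, the ratio of the best CTF cost to OPT is unbounded over hierarchies and power functions.

For $\gamma>0$, define
$$\Psi_\gamma(\beta)=\frac{\gamma\bigl(1-(1-\beta)^{1/\gamma}\bigr)-\beta}{\gamma-1}\quad(\gamma\ne1),\qquad \Psi_1(\beta)=\beta+(1-\beta)\log(1-\beta).$$
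These are power functions, with $\Psi_\gamma'(0)=0$ and $\Psi_\gamma''(\beta)=\gamma^{-1}(1-\beta)^{1/\gamma-2}$. The harmonic function is $\Psi_2$, and $\Psi_{1/2}(\beta)=\beta^2$.

**Theorem 3.** For $\Psi=\Psi_\gamma$, CTF is optimal on every instance of a class below exactly for the stated values of $\gamma$.

| | $\Gamma(k)=k$ | all $\Gamma$ |
|---|---|---|
| regular hierarchies | all $\gamma>0$ | $\gamma\ge1$ |
| all hierarchies | $\gamma\le2$ | $1\le\gamma\le2$ |

Thus Theorem 6 of [1] extends to an interval of power functions, and the harmonic function is an endpoint of that interval.

For fixed powers, we define a larger threshold $R$ from the leaves upward. Put $R(\{y\})=c^*$ and $s(B)=\min\{r(B),R(B)\}$. For siblings $B,B'$, put
$$e(B,B')=(1-\beta(B'))\min\Bigl\{\frac{s(B)}{\beta(B')},\ R(B')-s(B')\Bigr\}\ge0 .$$
For a nonsingleton $A$, put
$$R(A)=\sum_{B\text{ child of }A}s(B)+\max_{\mathcal M}\sum_{\{B,B'\}\in\mathcal M}\min\{e(B,B'),e(B',B)\},$$
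where $\mathcal M$ ranges over the matchings of the children of $A$. This can be computed in polynomial time.

**Theorem 4.** If $r(\mathcal Y)\le R(\mathcal Y)$, some optimal strategy starts at the root. If $r(A)\le R(A)$ for all $A$, then CTF is optimal.

Induction gives $R\ge R_0$, so this contains Theorem 3 and Corollary 1 of [1]. We have $R(A)>R_0(A)$ whenever two children of $A$ satisfy $\beta<1$ and $r<R$.

The gain can be arbitrarily large. Take two singleton children with power $\beta$ and $r=1$, and let $c^*=1+1/\beta$. Then $R_0=2$ while $R=1+1/\beta$. For two patterns and large $c^*$, our condition reduces to the necessary and sufficient condition found by enumeration in [1, §5.3].

**Theorem 5.** For fixed rational costs and powers, deciding whether CTF is optimal is #P-hard under polynomial-time Turing reductions, even for hierarchies with three levels.

All five theorems retain the independence assumption of [1]. We do not treat dependent tests.

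## 3. Preliminaries

We use the following *restriction principle* in both models. If we watch a strategy only on a subfamily of attributes, the other outcomes act as independent coin tosses. What we see is a randomized strategy for the subfamily, and lower bounds for deterministic strategies extend to it by averaging. In particular, the optimal cost of a disjoint union of hierarchies is the sum of their optimal costs.

From here through Section 6, powers are variable. Following [1], put
$$\Phi_a(t)=\min_{0\le\beta\le1}\{a\Psi(\beta)+(1-\beta)t\},\qquad f=\Phi_1 .$$
Then $\Phi_a(t)=af(t/a)$. This function is continuous, concave in $t$, and nondecreasing in both $a$ and $t$. It satisfies $0\le\Phi_a(t)\le\min\{a,t\}$. We write $f^j$ for the $j$th iterate of $f$.

Suppose a test of complexity $a$ is followed by expected cost $u$ after answer 0, and $v\ge u$ after answer 1. With the best power, the total expected cost is
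$$u+\Phi_a(v-u).\tag{1}$$
By [1, Theorem 4 and its proof], the best CTF cost is $V(\mathcal Y)$, where
$$V(A)=\Phi_{\Gamma(|A|)}(S(A)),\qquad S(A)=\sum_{B\text{ child of }A}V(B),\qquad S(\{y\})=1.\tag{2}$$
Note that $V(A)\le S(A)\le|A|$.

For $a\ge b>0$ and $x,z\ge0$, the *switching inequality* is
$$g(\Phi_b(z))\le\Phi_b(g(z)),\qquad\text{where } g(t)=\Phi_a(x+t)-\Phi_a(x).\tag{SW}$$
The *switching property* says that (SW) holds for all such $a,b,x,z$.

The first part of the next lemma is due to [1, §6.3]. We include a proof because we also need the second part.

**Lemma 6.** If $\Psi$ has the switching property, CTF is optimal for all hierarchies and all $\Gamma$. If (SW) holds whenever $x\le a-b$, CTF is optimal for all hierarchies with $\Gamma(k)=k$.

*Proof.* Let $a=\Gamma(|\mathcal Y|)$. A state consists of the surviving patterns and the untested attributes. In a state where the root is untested, let $J$ be the optimal remaining cost. Let $J^-$ be the optimal remaining cost when testing the root is forbidden.

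We show that $J=\Phi_a(J^-)$, by induction on the number of untested attributes. Testing the root first achieves this value. Stopping costs at least $J^-\ge\Phi_a(J^-)$.

Suppose instead that another attribute $B$, of complexity $b$, is tested first. Let $x$ and $x+z$ be the values of $J^-$ after answers 0 and 1. Then $z\ge0$, since ruling out patterns cannot increase the cost. Also $x\le|\mathcal Y|-|B|$, since one may stop at once. By induction, (1) and (SW), the cost is at least
$$\Phi_a(x)+\Phi_b(g(z))\ge\Phi_a(x+\Phi_b(z))\ge\Phi_a(J^-).$$
When $\Gamma(k)=k$, this uses (SW) only with $x\le a-b$.

By the restriction principle, the optimal costs of the subhierarchies therefore satisfy recursion (2). ∎

The *data* of an attribute $A$ and a child $B$ are
$$a=\Gamma(|A|),\quad b=\Gamma(|B|),\quad x=S(A)-V(B),\quad z=S(B).$$

**Lemma 7.** Suppose (SW) fails for the data of $A$ and $B$. Suppose also that $f$ is strictly increasing on $[0,|A'|/\Gamma(|A'|)]$ for each proper ancestor $A'$ of $A$. Then CTF is not optimal.

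*Proof.* In the subhierarchy rooted at $A$, test $B$, then $A$, and then use CTF on what remains. By (1), with the best powers this costs
$$\Phi_a(x)+\Phi_b(g(z))<\Phi_a(x)+g(\Phi_b(z))=V(A).$$
Now run depth-first CTF on the whole hierarchy, but use this strategy on reaching $A$. This replaces $V(A)$ in (2) by a smaller number. Strict monotonicity carries the improvement to the root. ∎

Our counterexamples start from piecewise linear convex functions $\Psi$ that may be only nondecreasing. For small $\delta>0$, put
$$\widetilde\Psi=(\Psi-\delta)_++\delta\Psi_2.\tag{3}$$
This is a strictly convex power function with $\widetilde\Psi'(0)=0$, and $\|\widetilde\Psi-\Psi\|_\infty\le\delta$. The cost of every strategy changes by at most $\delta\sum_A\Gamma(|A|)$. Strict suboptimality of CTF therefore survives this perturbation.

## 4. Proof of Theorem 1

### Sufficiency

We divide the cost of each test among the patterns it covers, a standard device in covering problems. Put $w(A)=\Gamma(|A|)/|A|$. For a finite multiset $W$ of positive numbers, define
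$$M(\varnothing)=1,\qquad M(W)=\min_{w\in W}\Phi_w\bigl(M(W\setminus\{w\})\bigr).$$
Equivalently, $M(W)$ is the least value of $\Phi_{w_1}\circ\dots\circ\Phi_{w_k}(1)$ over all orderings of $W$.

**Lemma 8.** Let $W_y$ be the multiset $\{w(A):A\ni y\}$. Then $\mathrm{OPT}\ge\sum_yM(W_y)$.

*Proof.* When $A$ is tested with power $\beta$, charge $w(A)\Psi(\beta)$ to each $y\in A$. At the end, charge 1 to each survivor. The charges add up to the total cost.

Fix $y$ and a node of the strategy at which $y$ survives. Let $W$ be the multiset of weights of the untested attributes containing $y$. We show, by induction from the leaves of the strategy, that the expected future charge to $y$ is at least $M(W)$.

At a leaf, the charge is $1\ge M(W)$. If the next test does not contain $y$, both successors have the same $W$ and the claim follows. If it contains $y$ and has weight $w$ and power $\beta$, the expected charge is at least
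$$w\Psi(\beta)+(1-\beta)M(W\setminus\{w\})\ge M(W).$$
Apply the claim at the start of the strategy and sum over $y$. ∎

Suppose the hierarchy is balanced with $L$ levels, and all weights equal 1. Lemma 8 gives $\mathrm{OPT}\ge|\mathcal Y|f^L(1)$. On the other hand, (2) gives $V(A)=|A|f^h(1)$ when the subhierarchy at $A$ has $h$ levels. Hence
$$\mathrm{OPT}=V(\mathcal Y)=|\mathcal Y|f^L(1).$$

*Remark.* Lemma 8 uses neither convexity nor nestedness. So, for linear $\Gamma$, this CTF strategy is also at least as cheap as any design with overlapping attributes and independent tests in which each pattern lies in at most $L$ attributes.

### Necessity

For $0<\varepsilon<q<1$ and $0\le\kappa\le1$, let $\Psi$ be piecewise linear through
$$(0,0),\quad(1-q,0),\quad(1-\varepsilon,(q-\varepsilon)\kappa),\quad(1,1).$$
Its slopes are $0$, $\kappa$ and $T=\kappa+(1-q\kappa)/\varepsilon\ge1$, so it is convex. By (3), a counterexample with such a $\Psi$ suffices. Minimizing over the vertices gives
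$$f(t)=\min\{qt,\ q\kappa+\varepsilon(t-\kappa),\ 1\}.$$
Thus $f$ has slope $q$ on $[0,\kappa]$ and slope $\varepsilon$ on $[\kappa,T]$.

**Claim.** If the data of $A$ and a child $B$ satisfy $S(A)=a\kappa$, $z\le b$ and $V(B)<b\kappa$, then (SW) fails.

To prove this, put $u=z/b\in(0,1]$ and $v=f(u)=V(B)/b$. Then $v<\min\{u,\kappa\}$. On $[v,u]$ the slope of $f$ is at least $\varepsilon$, and it starts at $q>\varepsilon$. Hence
$$(1-q)v=f(u)-f(v)>\varepsilon(u-v).$$
Since $x+bv=a\kappa$, we have
$$g(bv)=qbv,\qquad g(z)\le qbv+\varepsilon b(u-v)<bv.$$
Therefore $\Phi_b(g(z))\le qg(z)<qbv=g(\Phi_b(z))$, which proves the claim.

**Case 1: some attribute has $\Gamma(|A|)<|A|$.** Take a minimal such $A$, and set $\kappa=1$. Every proper descendant $B$ of $A$ has $S(B)\le|B|=\Gamma(|B|)$. Hence $V(B)=qS(B)<\Gamma(|B|)$, and
$$S(A)=\sum_{y\in A}q^{d_y},$$
where $d_y\ge1$ counts the attributes $B$ with $y\in B\subsetneq A$.

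As $q$ goes from 0 to 1, this sum goes continuously from 0 to $|A|$. Choose $q\in(0,1)$ with $S(A)=\Gamma(|A|)$. Then choose $\varepsilon<q$ so small that $T\ge|\mathcal Y|$. The claim applies to any child of $A$, and Lemma 7 shows that CTF is not optimal.

**Case 2: $\Gamma(|A|)=|A|$ for all $A$, but the hierarchy is unbalanced.** Take a minimal $A$ whose subhierarchy is unbalanced. The subhierarchy at each child $B'$ is balanced, say with $h(B')$ levels, and these numbers are not all equal. Fix $q=1/2$ and $\varepsilon=1/4$. The quantity
$$\frac{S(A)}{|A|}=\sum_{B'\text{ child of }A}\frac{|B'|}{|A|}\,f^{h(B')}(1)$$
is continuous in $\kappa$. It is positive at $\kappa=0$ and at most $1/2$ at $\kappa=1$. So it equals $\kappa$ for some $\kappa\in(0,1)$.

Let $B$ be a child with the largest $h(B)$. The iterates $f^j(1)$ decrease strictly, so $V(B)/|B|=f^{h(B)}(1)$ is less than the weighted average $\kappa$. The claim applies. Since $T\ge1$, so does Lemma 7. ∎

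**Example.** Take three patterns, with attributes $\{1,2,3\}$, $\{1,2\}$ and the singletons. Case 2 gives $\kappa=3/17$. The best CTF strategy costs $9/34$, while testing $\{1,2\}$ first achieves $1/4$.

## 5. Proof of Theorem 2

A *forest* is a disjoint union of hierarchies. Its CTF cost is the sum of their CTF costs.

**Lemma 9.** Suppose $\Psi'(0)=0$ and $0\le\theta\le f(1)$. For any $\Gamma$, there are forests on $m$ patterns with CTF cost $\theta m+o(m)$ as $m\to\infty$.

*Proof.* Since $\Psi'(0)=0$, we have $f(t)<t$ for all $t>0$. Hence $f^j(1)\to0$. A complete binary hierarchy on $2^j$ patterns has CTF cost at most $2^jf^{j+1}(1)$, because $\Gamma(k)\le k$.

Use $\lfloor\theta m/f(1)\rfloor$ isolated singletons, each costing $f(1)>0$. Split the remaining patterns into complete binary hierarchies of distinct sizes. Together these cost at most $\sum_{2^j\le m}2^jf^{j+1}(1)=o(m)$. ∎

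### Part (a)

Sufficiency is Lemma 6. Conversely, suppose (SW) fails at $(a,b,x,z)$. Then $z>0$, and by continuity we may assume $a>b$. Choose $K\ge1$ such that
$$z\le Kf(1)b,\qquad x\le Kf(1)(a-b).\tag{4}$$
The function $\Gamma_K(k)=\max\{1,k/K\}$ is a complexity function.

For large $N$, use Lemma 9 to build the following hierarchy. The attribute $B$ has $\lfloor KNb\rfloor$ patterns, and the forest below it costs $Nz+o(N)$. Below the root $A$ we place $B$ together with a forest on $\lfloor KN(a-b)\rfloor$ further patterns, of cost $Nx+o(N)$.

The data of $A$ and $B$ are $N(a,b,x,z)+o(N)$. Both sides of (SW) are continuous and homogeneous of degree one in the data. So (SW) fails for large $N$. Since $A$ is the root, Lemma 7 shows that CTF is not optimal. ∎

### Part (b)

Fix $j\ge1$, and put $\varepsilon=8^{-j}$ and $m=2j$. First let $\Psi$ be piecewise linear through $(0,0)$, $(3/4,\varepsilon)$ and $(1,1)$. Then
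$$\Phi_a(t)=\min\{t,\ a\varepsilon+t/4,\ a\}.$$
Define $t_0=1/4$ and $t_{i+1}=\Phi_{2^i}(t_i)$. We always have $t_{i+1}\ge t_i/4$. For $i\ge j$ we also have $t_{i+1}\ge\min\{t_i,4^{-j}\}$. Hence $t_m\ge4^{-j-1}$.

Apply (3) with $\delta$ small, and recompute the $t_i$. We obtain a power function $\Psi$ with
$$\Psi'(0)=0,\qquad f(1)>\tfrac14,\qquad t_m>\tfrac15\,4^{-j},\qquad \Psi(3/4)<\tfrac54\varepsilon.$$

Take $\Gamma(k)=k$ and a chain $A_0\subset\dots\subset A_{m-1}=\mathcal Y$ with $|A_i|=2^iN$. By Lemma 9, place below $A_0$ a forest of cost $N/4+o(N)$. On each set $A_i\setminus A_{i-1}$, place a side forest of cost $o(N)$. Recursion (2) gives $V(\mathcal Y)=Nt_m+o(N)$.

A competing strategy first runs CTF on all the side forests. It then tests $A_0,A_1,\dots$ with power $3/4$ until one returns 0. If none does, it runs CTF below $A_0$. Its cost is at most
$$N\Psi(3/4)\sum_{i\ge0}2^i4^{-i}+4^{-m}\frac N4+o(N)\le3\varepsilon N+o(N).$$
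So $V(\mathcal Y)/\mathrm{OPT}\ge2^j/15$ for large $N$. Since $j$ was arbitrary, the ratio is unbounded. ∎

## 6. Proof of Theorem 3

Let $\Psi=\Psi_\gamma$, and put $\ell(y)=\int_0^y(1-v)^{-\gamma}\,dv$. For $0\le y<1$, substituting $1-\beta=(1-y)^\gamma$ gives
$$\Psi'(\beta)=\ell(y),\qquad \Psi(\beta)+(1-\beta)\ell(y)=y.$$
Hence $f(\ell(y))=y$.

If $\gamma\ge1$, then $\ell(1)=\infty$ and $f<1$ everywhere. If $\gamma<1$, then $f(t)=1$ exactly when $t\ge1/(1-\gamma)$. In both cases,
$$\Phi_a'=(1-\Phi_a/a)^\gamma,\qquad\Phi_a(0)=0.\tag{5}$$

**Lemma 10.** Let $a>b>0$, $P=\Phi_b\circ\Phi_a$ and $Q=\Phi_a\circ\Phi_b$. If $\gamma\le2$, then $Q\le P$. If $\gamma>2$, then $Q(t)>P(t)$ for all $t>0$.

*Proof.* Write $\ell(y)=\sum_{j\ge0}\mu_jy^{j+1}$, where $\mu_0=1$ and $\mu_{j+1}/\mu_j=(\gamma+j)/(j+2)$. Then
$$(1-y)\ell(y)=y-y^2n(y),\qquad n(y)=(2-\gamma)\sum_{j\ge0}\frac{\mu_j}{j+2}\,y^j.$$
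So $n$ is nondecreasing on $[0,1)$ if $\gamma\le2$, and strictly decreasing if $\gamma>2$.

For $0\le s<b$ and $c\in\{a,b\}$, put
$$D_c(s)=1-\frac sa-\frac sb+\frac{s^2}{ab}\,n(s/c).$$
If $P(t)=s<b$, then $\Phi_a(t)=b\ell(s/b)$. By (5) and the chain rule,
$$P'(t)=\Bigl[\Bigl(1-\frac sb\Bigr)\Bigl(1-\frac ba\,\ell(s/b)\Bigr)\Bigr]^\gamma=D_b(s)^\gamma.$$
Likewise $Q'=D_a(Q)^\gamma$. This holds everywhere, because $Q\le\Phi_a(b)<b$.

Let $\gamma\le2$, so that $D_b\ge D_a$. Suppose $P(t)<Q(t)$. The concave function $Q$ has positive derivative until it first reaches the value $Q(t)$, so $D_a>0$ on $[0,Q(t))$. Separating variables gives the contradiction
$$t=\int_0^{P(t)}D_b^{-\gamma}<\int_0^{Q(t)}D_a^{-\gamma}\le t.$$

Let $\gamma>2$. Then $P<b$ and $P',Q'>0$ everywhere, and $0<D_b<D_a$ on $(0,P(t)]$. If $Q(t)\le P(t)$ for some $t>0$, then
$$t=\int_0^{Q(t)}D_a^{-\gamma}<\int_0^{P(t)}D_b^{-\gamma}=t,$$
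again a contradiction. ∎

**Lemma 11.** Inequality (SW) holds if $1\le\gamma\le2$. It also holds if $\gamma\le2$ and $x\le a-b$.

*Proof.* Put $\delta=1-\Phi_a(x)/a$. If $\gamma\ge1$, then $0<\delta\le1$ and $a\delta^{1-\gamma}\ge a\ge b$. If $x\le a-b$, then $a\delta\ge a-x\ge b$, so $0<\delta\le1$ and $a\delta^{1-\gamma}\ge a\delta\ge b$. In both cases $a'=a\delta^{1-\gamma}\ge b$ and $\lambda=\delta^\gamma\in(0,1]$.

By (5), both $g$ and $\lambda\Phi_{a'}$ solve
$$u'=(\delta-u/a)^\gamma,\qquad u(0)=0.$$
The right side is nonincreasing in $u$, so the solution is unique for $t\ge0$. Thus $g=\lambda\Phi_{a'}$.

Concavity of $\Phi_b$ and Lemma 10 (trivial when $a'=b$) now give
$$\Phi_b(g(z))\ge\lambda\Phi_b(\Phi_{a'}(z))\ge\lambda\Phi_{a'}(\Phi_b(z))=g(\Phi_b(z)).\qquad∎$$

### The optimal cases

Theorem 1 gives the upper-left entry of the table. Lemmas 6 and 11 give optimality in the stated ranges of the bottom row, and in the upper-right entry for $1\le\gamma\le2$.

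It remains to treat regular hierarchies with $\gamma>2$. Let $w_1,\dots,w_L$ be the values of $\Gamma(|A|)/|A|$ on successive levels, starting at the root. Each attribute size divides the size one level above, so subadditivity gives $w_1\le\dots\le w_L$. By (2),
$$V(\mathcal Y)=|\mathcal Y|\,\Phi_{w_1}\circ\dots\circ\Phi_{w_L}(1).$$
By Lemma 10, exchanging two adjacent maps to put the smaller weight on the outside never increases a composition. The displayed order therefore attains $M(\{w_1,\dots,w_L\})$. Lemma 8 shows that CTF is optimal.

### The remaining cases

Let $\gamma>2$. By Lemma 10, (SW) fails at $(a,b,x,z)=(2,1,0,f(1))$. Condition (4) holds there with $K=1$. So the construction in Section 5 gives a counterexample with $\Gamma(k)=k$.

Let $\gamma<1$. Put $T=1/(1-\gamma)$ and $K=T/f(1)>1$. Take $\Gamma=\Gamma_K$ and a root with $d\ge K$ singleton children. This hierarchy is regular. The data of the root and a child are
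$$a=d/K,\qquad b=z=1,\qquad x=(d-1)f(1).$$
Since $x+f(1)=aT$, we have $g(f(1))=g(1)=a-\Phi_a(x)>0$. Hence $f(g(1))<g(1)=g(f(1))$. So (SW) fails, and by Lemma 7 CTF is not optimal.

These two counterexamples cover every excluded value in the table. ∎

## 7. Fixed powers

As in [1, §4.5.4], we treat the final payment for a pattern as a test of power 1 and cost $c^*$, placed below its singleton. A strategy must then rule out every pattern. Let $F_A$ be the family of tests strictly below $A$.

A *partial strategy* on a family $F$ uses only tests in $F$ and may stop at any time without penalty. Let $C$ be its expected cost. Let $p$ be the probability that it *clears* $F$, meaning that it rules out all the patterns of $F$. We say that $F$ *has threshold* $t$ if every partial strategy satisfies
$$C\ge tp.$$
Equivalently, no partial strategy makes a positive expected profit when clearing $F$ earns a reward $t$.

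The largest such $t$ is the reciprocal of an index of Gittins type [6]. The profit formulation follows the treatment of multistage jobs in [7].

**Lemma 12.** The family $F_A$ has threshold $R(A)$.

*Proof.* This is clear for singletons, and we proceed by induction. A maximizing matching divides the children of $A$ into groups of size one or two. A partial strategy on $F_A$ clears each group with probability at least $p$, and its costs in the groups add. By the restriction principle, it suffices to prove two statements:

- The tests at and below a child $B$ have threshold $s(B)$.
- The tests at and below a pair $B,B'$ have threshold $t=s(B)+s(B')+\min\{e(B,B'),e(B',B)\}$.

Write $\beta=\beta(B)$, $s=s(B)$ and $z=R(B)\ge s$, and use primes for $B'$.

*Reduction.* Lower the cost of testing $B$ to $\beta s$, and replace $F_B$ by a single test of power 1 and cost $z$. Any original partial strategy yields a new one with the same $p$ and no greater $C$. It simulates the tests of $F_B$ with coins, and performs the new test if and when the simulated tests clear $F_B$. By induction and the restriction principle, the original strategy spends in $F_B$ at least $z$ times the probability of this event. We make the same replacement for $B'$.

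*One child.* With reward $v\ge0$, the best expected profit is
$$\pi_B(v)=\max\{0,\ \beta(v-s)+(1-\beta)(v-z)_+\}.$$
Indeed, the only other option is to start with the power-1 test, which earns $v-z$ and is no better because $z\ge s$. Since $\pi_B(v)=0$ for $v\le s$, the first statement follows.

*Two children.* The inequality $t\le s+s'+e(B,B')$ says that
$$\beta'(t-s')\le s\quad\text{and}\quad t-\beta's'-(1-\beta')z'\le s.$$
Hence $\pi_{B'}(t)\le s$. The inequality $t\le s+s'+e(B',B)$ gives $t\le z+s'$. Hence $\pi_{B'}((t-z)_+)=0$.

By symmetry, suppose the first test is on the side of $B$. If it is the power-1 test, the profit is at most $\pi_{B'}(t)-z\le0$.

Otherwise the first test is that of $B$. After answer 1, the payment $z$ reveals nothing, so it can be postponed until $B'$ is cleared. The profit is therefore at most
$$-\beta s+\beta\pi_{B'}(t)+(1-\beta)\pi_{B'}((t-z)_+)\le0.\qquad∎$$

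### Proof of Theorem 4

Write $c,\beta,r$ for the parameters of the root. Take any strategy, and interrupt it when it has cleared $F_{\mathcal Y}$ or is about to test the root. This defines a partial strategy with cost $C$ and clearing probability $p$.

Let $C'$ be the expected spending after the root test when that test is forced to return 1, counted as zero if $F_{\mathcal Y}$ is cleared first. The strategy costs at least
$$C+(1-p)c+(1-\beta)C'.$$

As in [1], move the root test to the front. On answer 1, follow the original strategy without repeating that test. The new cost is $c+(1-\beta)(C+C')$. By Lemma 12, the saving is at least
$$\beta C-pc=\beta(C-rp)\ge\beta p\,(R(\mathcal Y)-r)\ge0.$$
This proves the first assertion.

After the root returns 1, the problem splits over its children by the restriction principle. Induction gives the second assertion. ∎

### Proof of Theorem 5

We use the standard fact that the following problem is #P-hard (see, e.g., [8]): given positive integers $w_1,\dots,w_n,W$, count the vectors $\xi\in\{0,1\}^n$ with $\sum_iw_i\xi_i\le W$.

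For uniformly random $\xi$, put
$$H(W)=\mathbb E\Bigl(W-\sum_iw_i\xi_i\Bigr)_+.$$
The count equals $2^n(H(W+1)-H(W))$. Moreover, $H(W)$ is a multiple of $2^{-n}$ in $[0,W]$. By binary search, it suffices to decide whether $H(W)>\sigma$, where $\sigma$ is a positive odd multiple of $2^{-n-1}$.

Put $\varepsilon=2^{-n-2}/n$, $\eta=\varepsilon/W$ and $c^*=W$. Build the following hierarchy, whose description has polynomial size.

- The root has power 1 and cost $W$.
- One child of the root is a singleton $G$, with power $\eta$ and cost $\eta\sigma$.
- The other children are pairs $B_1,\dots,B_n$, each with power $1/2$ and cost $\varepsilon$.
- Each singleton in $B_i$ has power 1 and cost $w_i/2$.

CTF costs $W$. Every strategy costs at least $C+(1-p)W$ for the partial strategy it follows before testing the root, and each such value is attained. So CTF is optimal exactly when no partial strategy on $F_{\mathcal Y}$ has positive profit $Wp-C$.

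Let $\xi_i$ be the answer of the test of $B_i$, drawn in advance.

Suppose $H(W)>\sigma$. Test $G$, and stop if it returns 1. Otherwise test every $B_i$. If $\sum_iw_i\xi_i\le W$, finish with the singleton tests, and otherwise stop. The profit is
$$\eta\,(H(W)-\sigma-n\varepsilon)\ge\eta\,2^{-n-2}>0.$$

Suppose $H(W)<\sigma$. A payment of $c^*=W$ uses up the whole reward, so we may assume the partial strategy never makes one. Clearing then requires $G$ to return 0, so $p\le\eta$.

If the first test is not $G$, then $C\ge\varepsilon=W\eta\ge Wp$. If the first test is $G$, clearing requires further spending of at least $\sum_iw_i\xi_i$. The profit is then at most $\eta(H(W)-\sigma)<0$.

Thus CTF is optimal if and only if $H(W)<\sigma$. ∎

## References

1. G. Blanchard and D. Geman. Hierarchical testing designs for pattern recognition. *Ann. Statist.* 33 (2005), 1155–1202.
2. S. Gangaputra and D. Geman. A design principle for coarse-to-fine classification. *Proc. IEEE CVPR*, 2006.
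3. N. Meinshausen, P. Bickel and J. Rice. Efficient blind search: optimal power of detection under computational cost constraints. *Ann. Appl. Stat.* 3 (2009), 38–60.
4. K. Munagala, U. Srivastava and J. Widom. Optimization of continuous queries with shared expensive filters. *Proc. ACM PODS*, 2007.
5. Z. Liu, S. Parthasarathy, A. Ranganathan and H. Yang. Near-optimal algorithms for shared filter evaluation in data stream systems. *Proc. ACM SIGMOD*, 2008, 133–146.
6. J. C. Gittins. Bandit processes and dynamic allocation indices. *J. Roy. Statist. Soc. B* 41 (1979), 148–177.
7. Z. Scully, M. Harchol-Balter and A. Scheller-Wolf. Optimal scheduling and exact response time analysis for multistage jobs. arXiv:1805.06865, 2018.
8. P. Gopalan, A. Klivans, R. Meka, D. Štefankovič, S. Vempala and E. Vigoda. An FPTAS for #Knapsack and related counting problems. *Proc. IEEE FOCS*, 2011, 817–826.
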